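\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{bm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{{\bm\omega}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[The Converse of the Boshernitzan--Dyson Theorem]{Nearest Neighbor Distances on a Circle:\\ The Converse of the Boshernitzan--Dyson Theorem}
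\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of distinct spacings between neighboring values of a linear form $m\cdot\w$ modulo~$1$, where $m$ runs over the integer points of a dilated convex region $R\subset\RR^d$. By a theorem of Boshernitzan and Dyson, this number stays bounded when $\w$ is badly approximable. Bleher, Homma, Ji, Roeder, and Shen asked whether the converse holds. We answer their question for every $d\ge2$ and every $R$: the converse holds if and only if $R$ has no pair of parallel facets. In particular, it holds for the simplex, which describes the energy levels of the quantum harmonic oscillator. When $R$ has parallel facets, the counterexamples form a set of full Hausdorff dimension. We conclude by showing that the ratios of neighboring spacings take finitely many values only if $1,\omega_1,\ldots,\omega_d$ is a basis of a number field, which answers a question of Haynes and Roeder.
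\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical Motivation}

After an affine change of the energy scale, the spectrum of a quantum harmonic oscillator with $d+1$ degrees of freedom consists of the numbers
\[
m_0+m_1\omega_1+\cdots+m_d\omega_d,\qquad m_0,\ldots,m_d\in\ZZ_{\ge0},
\]
where $\omega_1,\ldots,\omega_d>0$ are the ratios of its frequencies. Reduced modulo $1$, the levels in a window $[E,E+1)$ become the values of $m\cdot\w$ at the integer points of the simplex
\begin{equation}\label{EQ:SIMPLEX}
\{x\in\RR^d \mid x_1,\ldots,x_d\ge0,\ x\cdot\w<1\}
\end{equation}
dilated by $E+1$. The number of these levels grows like $E^d$. For some frequencies, nevertheless, only a bounded number of different distances occur between neighboring levels. One purpose of this paper is to determine these frequencies exactly.

\subsection{Mathematical Problem}

Throughout, $d\ge2$ and $R\subset\RR^d$ is a bounded convex set with nonempty interior. We call $\w=(\omega_1,\ldots,\omega_d)$ \emph{independent} if $1,\omega_1,\ldots,\omega_d$ are linearly independent over $\QQ$. We write $|\cdot|$ for the Euclidean norm, $\{\cdot\}$ for the fractional part, and $\|\cdot\|$ for the distance to $\ZZ$.

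We keep the notation of \cite{BHJRS}. For $t>0$ put $R(t)=tR$ and $M(t)=R(t)\cap\ZZ^d$. Given an independent $\w$, list the numbers $\{m\cdot\w\}$ with $m\in M(t)$ as $y_1(t)<\cdots<y_{|M(t)|}(t)$. The \emph{spacings} are the differences $\delta_j(t)=y_j(t)-y_{j-1}(t)$, and their distinct values are
\[
\Delta_1(t)<\cdots<\Delta_{D(t)}(t).
\]
The problem is to decide when $D(t)$ is bounded. Closing the interval into a circle, or cutting that circle at another point, changes $D(t)$ by at most one.

\begin{defn}
Let $K(\w)=\inf\{|m|^d\,\|m\cdot\w\| : m\in\ZZ^d,\ m\neq0\}$. The vector $\w$ is \emph{badly approximable} if $K(\w)>0$.
\end{defn}

\subsection{Previous Works}

In dimension one the three gap theorem gives $D(t)\le3$; see \cite{SOS}. The question of boundedness in higher dimensions goes back to Erd\H{o}s, as recorded by Geelen and Simpson \cite{GS}. Boshernitzan and Dyson showed that if $\w$ is badly approximable, then $D(t)$ is bounded in terms of $R$ and $K(\w)$. Their proof was published by Bleher, Homma, Ji, Roeder, and Shen \cite[Theorem 1.3]{BHJRS}, who asked whether $D(t)$ is unbounded for all other independent vectors \cite[Question 1.11]{BHJRS}. Following Boshernitzan, they gave examples with unbounded $D(t)$ when $R$ is a triangle. They also proved that $\Delta_{D(t)}(t)/\Delta_1(t)$ is unbounded whenever $K(\w)=0$. Further examples were given by Haynes, Koivusalo, Sadun, and Walton \cite{HKSW}.

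The two strongest results on this question that we know of point in opposite directions. Haynes and Marklof \cite{HM} proved that for almost every $\w$, the number $D(t)$ is unbounded for every $R$. This holds along any sequence $t_i\to\infty$ with $t_{i+1}/t_i\to1$, and their proof uses the density of the trajectory of $\w$ in the space of lattices. Berth\'e and Kim \cite{BK}, on the other hand, constructed independent vectors in $\RR^2$ that are not badly approximable and have at most seven spacings when $R$ is the unit square. We are not aware of any region for which the converse was known to hold. For recent work on dilations that are not homothetic, see Haynes \cite{H}.

When $1,\omega_1,\ldots,\omega_d$ is a basis of a number field, the spacings are much more rigid. Extending results of \cite{BHJRS}, Haynes and Roeder \cite[Theorem B$'$]{HR} showed that in this case the ratios $\delta_j(t)/\delta_{j-1}(t)$ lie in a finite set independent of $t$. They asked whether this property characterizes such bases \cite[Question 1]{HR}.

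\subsection{Main Results}

\begin{defn}
A \emph{facet} of $R$ is a $(d-1)$-dimensional intersection of $\overline R$ with a supporting hyperplane. We say that $R$ \emph{has parallel facets} if two distinct facets lie in parallel hyperplanes. A set $\cT\subset(0,\infty)$ is \emph{admissible} if, for some $C$, it meets $[t,Ct]$ for every $t\ge1$.
\end{defn}

For example, the powers of $2$ form an admissible set. Simplices and strictly convex regions have no parallel facets.

\begin{thm}\label{THM:CONVERSE}
Suppose that $R$ has no parallel facets. For every admissible $\cT$ and every $N$ there is a constant $K=K(R,\cT,N)>0$ with the following property. If $\w$ is independent and $D(t)\le N$ for all $t\in\cT$, then $K(\w)\ge K$.
\end{thm}

\begin{thm}\label{THM:PARALLEL}
Suppose that $R$ has parallel facets. Then the independent vectors $\w$ that are not badly approximable, but for which $D(t)$ is bounded, form a set of Hausdorff dimension $d$.
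\end{thm}

Together with the Boshernitzan--Dyson Theorem, these results settle the question of \cite{BHJRS} for all regions.

\begin{cor}\label{COR:DICHOTOMY}
The equivalence
\[
\sup_{t>0}D(t)<\infty\quad\Longleftrightarrow\quad\w\text{ is badly approximable}
\]
holds for all independent $\w$ if and only if $R$ has no parallel facets.
\end{cor}

Taking for $R$ the simplex (\ref{EQ:SIMPLEX}) solves the physical problem.

\begin{cor}
For a quantum harmonic oscillator with three or more rationally independent frequencies, the number of distinct level spacings in $[E,E+1)$ is bounded in $E$ if and only if the vector of frequency ratios is badly approximable.
\end{cor}

If one looks at ratios of neighboring spacings, the shape of $R$ no longer matters.

\begin{thm}\label{THM:RATIOS}
Let $R$ be arbitrary, let $\w$ be independent, and let
\[
\mathcal{Q}=\{\delta_j(t)/\delta_{j-1}(t) \mid t>0,\ 3\le j\le|M(t)|\}.
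\]
\begin{itemize}
\item[(a)] $\mathcal{Q}$ is bounded if and only if $\w$ is badly approximable.
\item[(b)] $\mathcal{Q}$ is finite if and only if $1,\omega_1,\ldots,\omega_d$ is a $\QQ$-basis of a number field.
\end{itemize}
\end{thm}

The ``if'' statements come from \cite{BHJRS} and \cite{HR}. The ``only if'' statement in (b) answers the question of Haynes and Roeder.

\begin{rmk}
The constant in Theorem~\ref{THM:CONVERSE} is obtained by compactness and is not explicit. For a region with parallel facets, such as the square, we do not describe all vectors with bounded $D(t)$.
\end{rmk}

In Section~\ref{SEC:CLUSTERS} we show that when $K(\w)$ is small, the values of the linear form split at suitable times into well separated clusters. This is used in Section~\ref{SEC:CONVERSE} to prove Theorem~\ref{THM:CONVERSE} and in Section~\ref{SEC:RATIOS} to prove Theorem~\ref{THM:RATIOS}. Theorem~\ref{THM:PARALLEL} is proved in Section~\ref{SEC:PARALLEL} and Appendix~\ref{APP:STEERING}. The description of spacings by lattice points in a cylinder is taken from Marklof and Str\"ombergsson \cite{MS} and from \cite{HM}. We use Minkowski's second theorem and Mahler's compactness criterion as found in \cite{CASSELS}.

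\section{The Non-Badly Approximable Case}\label{SEC:CLUSTERS}

We write a point of $\RR^{d+1}$ as $(x,y)$, and call $x\in\RR^d$ its \emph{horizontal part} and $y\in\RR$ its \emph{height}. Let
\[
\Lambda_\w=\{(m,\,m\cdot\w+k) \mid m\in\ZZ^d,\ k\in\ZZ\}.
\]
If $\w$ is independent, a vector of $\Lambda_\w$ is determined by its height. The points of $\Lambda_\w$ in $R(t)\times\RR$ have the heights $y_j(t)+k$ with $k\in\ZZ$. Hence, when these points are ordered by height, the differences of consecutive points take at most $D(t)+1$ values.

The next lemma finds a sublattice whose cosets are far apart and whose own points are evenly spread over a long range of scales. The proof follows successive minima as functions of a parameter, in the manner of Schmidt and Summerer \cite{SS}.

\begin{lem}\label{LEM:SUBLATTICE}
Let $\cS$ be a set of independent vectors with $\inf_{\w\in\cS}K(\w)=0$. Then there are an integer $1\le r\le d$, a constant $C$, vectors $\w_n\in\cS$, $r$-dimensional subspaces $V_n\subseteq\RR^d$, unit vectors $\nu_n\in V_n$, and numbers $\kappa_n>0$, $\mu_n\ge1$, $T_n\to\infty$ with the following properties. Let
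\[
E_n=\{(x,\kappa_n\,\nu_n\cdot x) \mid x\in V_n\},
\]
and let $L_n\subseteq\ZZ^d$ be the set of horizontal parts of $\Lambda_{\w_n}\cap E_n$.
\begin{itemize}
\item[(a)] $L_n$ is a lattice in $V_n$, say of covolume $q_n$. For $\mu_n\le\rho\le T_n\mu_n$, it meets every translate in $V_n$ of the set
\[
\{x\in V_n : |x|\le C\rho,\ |\nu_n\cdot x|\le Cq_n\rho^{1-r}\}.
\]
\item[(b)] If $(x,y)\in(\Lambda_{\w_n}+E_n)\setminus E_n$ and $|x|\le T_n\mu_n$, then $|y|\ge\kappa_nT_n\mu_n$. In particular, taking $(x,y)=(0,1)$, we have $\kappa_nT_n\mu_n\le1$.
\end{itemize}
\end{lem}

\begin{proof}
For $h>0$ define the \emph{$h$-norm} of $(x,y)$ to be $(|x|^2+y^2/h^2)^{1/2}$. For $\w\in\cS$ and $0<h\le1$, let $\lambda_1(h)\le\cdots\le\lambda_{d+1}(h)$ be the successive minima of $\Lambda_\w$ in this norm. Then $\lambda_1\ge1$, and $\lambda_1\cdots\lambda_{d+1}\asymp1/h$ by Minkowski's second theorem. If $m\neq0$ and $h=\|m\cdot\w\|/|m|$, then $\lambda_1\le\sqrt2\,|m|$, so
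\[
(\lambda_1/\lambda_{d+1})^{d+1}\ll h\lambda_1^{d+1}\ll|m|^d\,\|m\cdot\w\|.
\]
Thus $\lambda_{d+1}/\lambda_1$ is unbounded on $\cS\times(0,1]$. Let $r$ be the \emph{least} index for which $\lambda_{r+1}/\lambda_r$ is unbounded. By this choice,
\begin{equation}\label{EQ:LEAST}
\lambda_r(h)\ll\lambda_1(h)\qquad\text{for all }\w\in\cS\text{ and }0<h\le1.
\end{equation}
Choose $(\w_n,h_n)$ along which $\lambda_{r+1}/\lambda_r\to\infty$. We take $n$ large and drop it from the notation, except in $h_n$. Implied constants do not depend on $n$.

Let $E$ be spanned by vectors of $\Lambda=\Lambda_\w$ that realize $\lambda_1(h_n),\ldots,\lambda_r(h_n)$. In the $h_n$-norm, every vector of $\Lambda\setminus E$ has length at least $\lambda_{r+1}$, and every point of $E$ is within $r\lambda_r$ of $\Lambda\cap E$. So every vector of $\Lambda\setminus E$ is at distance at least $\lambda_{r+1}(h_n)/2$ from $E$.

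In the same norm, the covolume of $\Lambda\cap E$ is at most $\lambda_1\cdots\lambda_r\ll1/(h_n\lambda_{r+1})$, which is $o(1/h_n)$. If $E$ contained the vertical axis, then $\Lambda\cap E$ would consist of all points of $\Lambda$ above a sublattice of $\ZZ^d$, and its covolume would be at least $1/h_n$. Hence $E$ is the graph of a linear form $\kappa\,\nu\cdot x$ on an $r$-dimensional subspace $V\subseteq\RR^d$, where $\nu\in V$ is a unit vector, and $L$ is a lattice in $V$. Since $\w$ is independent, the form is nonzero, and we may take $\kappa>0$.

If $x^\perp$ is the component of $x$ orthogonal to $V$, the distance to $E$ in the $h$-norm is given by
\[
\dist_h\big((x,y),E\big)^2=|x^\perp|^2+\frac{(y-\kappa\,\nu\cdot x)^2}{h^2+\kappa^2}.
\]
In particular, $\dist_h(\cdot,E)\le\sqrt2\,\dist_\kappa(\cdot,E)$ for every $h$. It follows that
\[
\sigma:=\inf_{w\in\Lambda\setminus E}\dist_\kappa(w,E)\gg\lambda_{r+1}(h_n).
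\]
Let $\mu$ be the $r$-th Euclidean successive minimum of $L$, so that $1\le\mu\le\lambda_r(h_n)$. Put $T=(\sigma/2\mu)^{1/r}$. Then $T\to\infty$ and $T\mu\le\sigma/2$. Every point of $(\Lambda+E)\setminus E$ satisfies $|x|^2+y^2/\kappa^2\ge\sigma^2$, which proves (b). It also follows that $\kappa\le1$.

To prove (a), let $\mu\le\rho\le T\mu$, and put $\theta=(\mu/\rho)^r\in[2\mu/\sigma,1]$ and $h=\theta\kappa\le1$. The lattice $\Lambda\cap E$ has $r$ independent vectors of $h$-norm at most $\sqrt2\,\mu/\theta<\sigma$. All vectors of $\Lambda\setminus E$ have $h$-norm at least $\sigma$, because $h\le\kappa$. Therefore $\lambda_1(h),\ldots,\lambda_r(h)$ are the successive minima of $\Lambda\cap E$, whose covolume in the $h$-norm is $q(1+\theta^{-2})^{1/2}\asymp q/\theta$. By (\ref{EQ:LEAST}),
\[
\lambda_r(h)\asymp(q/\theta)^{1/r}.
\]
The case $\theta=1$ gives $q\asymp\mu^r$, and so $\lambda_r(h)\asymp\rho$ in general. Thus $L$ has $r$ independent vectors with $|x|\ll\rho$ and $|\nu\cdot x|\ll\theta\rho\asymp q\rho^{1-r}$. Every point of $V$ differs from a point of $L$ by a combination of these vectors with coefficients in $[0,1]$, and (a) follows.
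\end{proof}

We will use Lemma~\ref{LEM:SUBLATTICE} at times $t_n$ satisfying
\begin{equation}\label{EQ:TIMES}
\frac{t_n}{\mu_n}\to\infty\qquad\text{and}\qquad\frac{t_n}{T_n\mu_n}\to0.
\end{equation}
Such times can be found in any admissible set, by taking $t_n\asymp\mu_n\sqrt{T_n}$. A \emph{cluster} is a nonempty intersection of $\Lambda_{\w_n}\cap(R(t_n)\times\RR)$ with a coset of $E_n$. Clusters with $r=1$ already appear in Boshernitzan's construction \cite[Lemma 6.1]{BHJRS}.

\begin{lem}\label{LEM:CLUSTERS}
Let $n$ be large. Heights in one cluster differ by at most $\kappa_nt_n\diam R$, and heights in different clusters differ by at least $\kappa_nT_n\mu_n$. Each cluster occupies consecutive positions in the ordering by height, and its points are ordered by the value of $\nu_n\cdot x$.
\end{lem}

\begin{proof}
Horizontal parts differ by at most $t_n\diam R<T_n\mu_n$. The two bounds therefore follow from the definition of $E_n$ and from Lemma~\ref{LEM:SUBLATTICE}(b). The first bound is smaller than the second, so no point of another cluster lies between two points of a given cluster. On a coset of $E_n$, the height is $\kappa_n\,\nu_n\cdot x$ plus a constant.
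\end{proof}

\section{The Case Without Parallel Facets}\label{SEC:CONVERSE}

In this section we prove Theorem~\ref{THM:CONVERSE}. Let $\cS$ be the set of independent vectors with $D(t)\le N$ for all $t\in\cT$, and suppose that $\inf_{\cS}K(\w)=0$. We will show that $R$ has parallel facets. The spacings inside the clusters will force certain slices of $R$ to have flat ends. The spacings between the clusters will then force these ends to line up into facets.

Apply Lemma~\ref{LEM:SUBLATTICE}, and choose $t_n\in\cT$ satisfying (\ref{EQ:TIMES}). After passing to a subsequence, there are a subspace $V$, a unit vector $\nu\in V$, and orthogonal maps $O_n\to I$ with $O_nV_n=V$ and $O_n\nu_n=\nu$. Put
\[
Z_n=t_n^{-1}O_nM(t_n),\qquad L_n'=t_n^{-1}O_nL_n,\qquad\gamma_n=q_n/t_n^r.
\]
Then $L_n'$ is a lattice in $V$ of covolume $\gamma_n$. By Lemma~\ref{LEM:SUBLATTICE}(a), its covering radius is at most $C\mu_n/t_n\to0$, and so $\gamma_n\to0$ too. The same lemma shows that for each fixed $\rho>0$ and all large $n$,
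\begin{equation}\label{EQ:COVER}
L_n'\text{ meets every translate in $V$ of }\{x\in V : |x|\le C\rho,\ |\nu\cdot x|\le C\gamma_n\rho^{1-r}\}.
\end{equation}

We identify a cluster with its rescaled horizontal part, which has the form $(p+L_n')\cap O_nR$ with $p\in Z_n$. The successor of any point $p\in Z_n$ is $p+v_{j,n}$ for one of at most $N+1$ vectors $v_{j,n}$. These vectors have length at most $\diam R$, so we may assume that $v_{j,n}\to v_j$ for each $j$.

Let $\pi$ be the orthogonal projection onto $V^\perp$, and let $\Omega=\pi(\inter R)$. This is an open convex subset of $V^\perp$, and it is a single point if $r=d$. For $z\in\Omega$ put
\[
R_z=\overline R\cap(z+V),\qquad f_+(z)=\max_{x\in R_z}\nu\cdot x,\qquad f_-(z)=\min_{x\in R_z}\nu\cdot x.
\]
The slice $R_z$ has dimension $r$, and $R_z\cap\inter R$ is dense in it. The function $f_+$ is concave and $f_-$ is convex, so both are continuous on $\Omega$. Note that $\pi$ is constant on each cluster, and that every $z\in\Omega$ is a limit of points $\pi(p_n)$ with $p_n\in Z_n$.

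\begin{lem}\label{LEM:ENDS}
Suppose that $p_n\in Z_n$ and $\pi(p_n)\to z\in\Omega$. If each $p_n$ is the last point of its cluster, then $\nu\cdot p_n\to f_+(z)$. If each $p_n$ is the first point of its cluster, then $\nu\cdot p_n\to f_-(z)$. The same holds along subsequences.
\end{lem}

\begin{proof}
We treat last points, since the other case is symmetric. Limit points of $p_n$ lie in $R_z$, so $\limsup\nu\cdot p_n\le f_+(z)$. Let $x\in R_z\cap\inter R$. Since the covering radius of $L_n'$ tends to zero, there are points $x_n\in p_n+L_n'$ with $x_n\to x$. For large $n$ they lie in $O_nR$, and hence in the cluster of $p_n$. Thus $\liminf\nu\cdot p_n\ge\nu\cdot x$. Taking the supremum over $x$ finishes the proof.
\end{proof}

\begin{lem}\label{LEM:FLAT}
For every $z\in\Omega$, both sets $F_\pm(z)=\{x\in R_z \mid \nu\cdot x=f_\pm(z)\}$ have dimension $r-1$.
\end{lem}

\begin{proof}
This is clear for $r=1$, so let $r\ge2$. Fix $p_n\in Z_n$ with $\pi(p_n)\to z$. Let $A(b)$ be the $(r-1)$-dimensional volume of $\{x\in R_z\mid\nu\cdot x=b\}$. Let $I\subset(f_-(z),f_+(z))$ be a compact interval of length $|I|>0$, and put $A_I=\sup_IA>0$. Consider the values of $\nu\cdot x$ on the cluster of $p_n$ that fall in $I$, and let $g_n(I)$ be the largest difference between consecutive ones. We claim that there is a constant $C_I$ such that, for all large $n$,
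\begin{equation}\label{EQ:TWOSIDED}
\frac{\gamma_n}{2A_I}\le g_n(I)\le C_I\gamma_n.
\end{equation}

For the upper bound, take a compact segment in $R_z\cap\inter R$ on which $\nu\cdot x$ assumes all values in $I$. Choose $\rho$ so that its closed $2C\rho$-neighborhood lies in $\inter R$. Translate the segment by $\pi(p_n)-z$, which moves it into $p_n+V$ and does not change $\nu\cdot x$. Now (\ref{EQ:COVER}) shows that, for large $n$, every $b\in I$ is within $C\gamma_n\rho^{1-r}$ of a value of $\nu\cdot x$ on the cluster. This gives the upper bound with $C_I=2C\rho^{1-r}$. It also shows that the values in $I$ span an interval of length $|I|-o(1)$.

For the lower bound, consider the Voronoi cells of $p_n+L_n'$ in $p_n+V$ that are centered at points of the cluster with $\nu\cdot x\in I$. They have volume $\gamma_n$, diameter $o(1)$, and disjoint interiors. After translation by $z-\pi(p_n)$, they lie in an $o(1)$-neighborhood of the compact set $\{x\in R_z\mid\nu\cdot x\in I\}$, whose volume is at most $|I|A_I$. Hence there are at most $(|I|A_I+o(1))/\gamma_n$ values in $I$. This proves (\ref{EQ:TWOSIDED}).

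Suppose now that $\dim F_+(z)<r-1$. By compactness of $R_z$, we have $A(b)\to0$ as $b\to f_+(z)$. We can therefore choose intervals $I_1,\ldots,I_{N+2}$, one after another, so that $1/(2A_{I_{k+1}})>C_{I_k}$. For large $n$, (\ref{EQ:TWOSIDED}) gives
\[
g_n(I_1)<g_n(I_2)<\cdots<g_n(I_{N+2}).
\]
By Lemma~\ref{LEM:CLUSTERS}, each of these numbers is equal to some $\nu\cdot v_{j,n}$. There are at most $N+1$ vectors $v_{j,n}$, so this is a contradiction. The argument for $F_-(z)$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:CONVERSE}]
If $r=d$, then $F_+(0)$ and $F_-(0)$ are parallel facets by Lemma~\ref{LEM:FLAT}. So let $r<d$. The sets $\partial\Omega-\pi(v_j)$ are closed and nowhere dense in $V^\perp$, so some closed ball $B\subset\Omega$ avoids all of them. For each $j$, the ball $B+\pi(v_j)$ is then either contained in $\Omega$ or disjoint from $\overline\Omega$.

Given $z\in B$, choose last points $p_n$ of clusters with $\pi(p_n)\to z$. Along a subsequence, the successor of $p_n$ is $p_n+v_{j,n}$ with $j$ fixed. By Lemma~\ref{LEM:CLUSTERS}, this successor is the first point of its cluster. Its projection tends to $z+\pi(v_j)\in\overline\Omega$, so $B+\pi(v_j)\subset\Omega$. Applying Lemma~\ref{LEM:ENDS} to both points gives
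\begin{equation}\label{EQ:MATCH}
f_-\big(z+\pi(v_j)\big)=f_+(z)+\nu\cdot v_j.
\end{equation}
Thus $B$ is a finite union of closed sets, on each of which (\ref{EQ:MATCH}) holds with a fixed $j$. One of these sets contains an open ball $B'$.

The left side of (\ref{EQ:MATCH}) is convex in $z$ and the right side is concave, so both are affine on $B'$. Hence there are $\beta\in V^\perp$ and $\alpha_\pm\in\RR$ with
\[
f_+(z)=\alpha_++\beta\cdot z\ \text{ on }B',\qquad f_-(z)=\alpha_-+\beta\cdot z\ \text{ on }B'+\pi(v_j).
\]
By concavity and convexity, $f_+(z)\le\alpha_++\beta\cdot z$ and $f_-(z)\ge\alpha_-+\beta\cdot z$ on all of $\Omega$. Therefore
\[
\alpha_-\le(\nu-\beta)\cdot x\le\alpha_+\qquad\text{for all }x\in\overline R.
\]
Here $\nu-\beta\neq0$, and so $\alpha_-<\alpha_+$. The face of $\overline R$ on which $(\nu-\beta)\cdot x=\alpha_+$ contains $F_+(z)$ for every $z\in B'$. By Lemma~\ref{LEM:FLAT}, its dimension is $(d-r)+(r-1)=d-1$. In the same way, the face on which $(\nu-\beta)\cdot x=\alpha_-$ has dimension $d-1$. So $R$ has parallel facets.
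\end{proof}

\section{The Parallel Facet Case}\label{SEC:PARALLEL}

In this section $R$ has two parallel facets, and $\nu$ denotes a unit normal to them. Let $X$ be the space of lattices of covolume $1$ in $\RR^{d+1}$. For $s\in\RR$ and $\xi\in\RR^d$ put
\[
a_s(x,y)=(e^{-s}x,\,e^{ds}y),\qquad u(\xi)(x,y)=(x,\,y+\xi\cdot x).
\]
Then $a_su(\xi)a_{-s}=u(e^{(d+1)s}\xi)$ and $\Lambda_\w=u(\w)\ZZ^{d+1}$. By Dani's correspondence \cite{DANI}, $\w$ is badly approximable if and only if the trajectory $\{a_s\Lambda_\w\mid s\ge0\}$ is relatively compact in $X$. We will build unbounded trajectories that leave a fixed compact set only through excursions adapted to the two facets.

\subsection{Steps}

Call $(x,y)\in\Lambda$ a \emph{step at time $t$} if there is a point $p\in R(t)$ such that $p+x\in R(t)$ and
\[
y=\min\{y'>0 \mid (x',y')\in\Lambda,\ p+x'\in R(t)\}.
\]
Let $G(\Lambda,t)$ be the number of steps. For independent $\w$, every spacing is the height of a step of $\Lambda_\w$. So we have
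\begin{equation}\label{EQ:STEPS}
D(t)\le G(\Lambda_\w,t),\qquad\text{and also}\qquad G(a_s\Lambda,t)=G(\Lambda,e^st).
\end{equation}
The following lemma is the Boshernitzan--Dyson argument, in the form given in \cite[Section 2]{HM}.

\begin{lem}\label{LEM:COMPACT}
If $\cK\subset X$ is compact, then $\sup_{\Lambda\in\cK}G(\Lambda,t)<\infty$ for each sufficiently large $t$.
\end{lem}

\begin{proof}
Let $\rho$ bound the covering radii of the lattices in $\cK$, and suppose that $R(t)$ contains a closed ball of radius $\rho$. Then $(R(t)-p)\times[1,1+2\rho]$ meets $\Lambda$ for every $p$. All steps therefore satisfy $|x|\le t\diam R$ and $0<y\le1+2\rho$. The number of lattice points in this bounded set is bounded on $\cK$.
\end{proof}

\subsection{Aligned Lattices}

\begin{defn}\label{DEF:ALIGNED}
Let $A>1$ and $0<\epsilon<1$. A lattice $\Lambda\in X$ is \emph{$(A,\epsilon)$-aligned} if there is a vector $\eta\in\RR^d$ such that $L=\{x\mid(x,\eta\cdot x)\in\Lambda\}$ is a lattice in $\RR^d$, of covolume $q$, and
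\begin{itemize}
\item[(i)] $|\eta-\epsilon\nu|<A\epsilon^{d+1}$ and $A^{-1}<q<A$;
\item[(ii)] for every $\rho\in[1,1/\epsilon]$, the lattice $L$ has $d$ independent vectors with $|x|<A\rho$ and $|\nu\cdot x|<A\rho^{1-d}$.
\end{itemize}
\end{defn}

The inequalities are strict, and by compactness finitely many vectors suffice to verify (ii). So the $(A,\epsilon)$-aligned lattices form an open subset of $X$.

An aligned lattice is the union of the \emph{layers}
\[
\{(x,\,\eta\cdot x+k/q) \mid x\in z_k+L\},\qquad k\in\ZZ,
\]
for suitable $z_k\in\RR^d$. For $1\le\rho\le1/\epsilon$ let
\[
Q_\rho=\{x\in\RR^d : |x|\le dA\rho,\ |\nu\cdot x|\le dA\rho^{1-d}\}.
\]
By (ii), $Q_\rho$ contains a fundamental domain of $L$, and so every translate of $Q_\rho$ meets $L$. For the same reason, for every $\lambda>0$,
\begin{equation}\label{EQ:COUNT}
|L\cap\lambda Q_\rho|\le\frac{\operatorname{vol}\big((\lambda+1)Q_\rho\big)}{q}=O_{A,\lambda}(1).
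\end{equation}

\begin{lem}\label{LEM:EXCURSION}
Let $\Lambda$ be $(A,\epsilon)$-aligned, and let $s=\log(1/\epsilon)$. Then $a_{s/(d+1)}\Lambda$ has a nonzero vector of length $O_A(\epsilon^{1/(d+1)})$, while $a_s\Lambda$ lies in a compact set that depends only on $A$.
\end{lem}

\begin{proof}
By (ii) with $\rho=1$, there is a nonzero vector of $\Lambda$ with $x=O_A(1)$ and $y=O_A(\epsilon)$. This gives the first claim.

By (i), and (ii) with $\rho=1/\epsilon$, the layer $k=0$ contains $d$ independent vectors with $x=O_A(1/\epsilon)$ and $y=O_A(\epsilon^d)$. The layer $k=1$ contains a vector with $x\in Q_{1/\epsilon}-\nu/(q\epsilon)$, and it satisfies the same bounds. Hence $a_s\Lambda$ has $d+1$ independent vectors of length $O_A(1)$. The second claim now follows from the theorems of Minkowski and Mahler.
\end{proof}

The next lemma shows that the number of steps stays bounded during such an excursion, however deep it is. It is the only place where the facets are used.

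\begin{lem}\label{LEM:ALIGNED}
There is a number $t_0=t_0(A,R)$ such that, for every $B\ge1$ and every $(A,\epsilon)$-aligned lattice $\Lambda$,
\[
G(\Lambda,t)=O_{A,B,R}(1)\qquad\text{for }t_0\le t\le B/\epsilon.
\]
\end{lem}

\begin{proof}
Let the facets lie in the hyperplanes $\nu\cdot x=b_\pm$, with $b_-<b_+$. They contain $(d-1)$-dimensional discs of a common radius, with centers $p_\pm$. The convex hull of the discs is an oblique cylinder, and its interior lies in $R$. Put
\[
\rho=\min(ct,1/\epsilon),\qquad H=dA\rho^{1-d},
\]
where $c=c(A,R)>0$ is small. Choose $t_0$ so that $ct_0\ge1$ and $t_0(b_+-b_-)>2dA$. Then $\rho\ge1$, and the interval $(tb_-+H,\,tb_+-H)$ is nonempty. For $b$ in this interval, center a translate of $Q_\rho$ at the point of the segment $[tp_-,tp_+]$ where $\nu\cdot x=b$. If $c$ is small enough, this translate lies in the interior of the dilated cylinder. Consequently,
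\begin{equation}\label{EQ:STAR}
\begin{gathered}
\text{if }tb_-+H<b<tb_+-H,\text{ then every translate of $L$}\\
\text{contains a point $x\in R(t)$ with }|\nu\cdot x-b|\le H.
\end{gathered}
\end{equation}

From now on, implied constants depend on $A$, $B$, and $R$. Since $\epsilon t\le B$, we have $\rho\asymp t$. By (i), there is a number $H'=O(t^{1-d})$ with $H'\ge H$ such that
\begin{equation}\label{EQ:TILT}
|\eta\cdot x-\epsilon\,\nu\cdot x|<\epsilon H'\qquad\text{whenever }|x|\le t\diam R.
\end{equation}
In particular, $\eta\cdot x=O(1)$ for these $x$.

Let $(x,y)$ be a step from the point $p$, lying in the layer $k$. By (\ref{EQ:STAR}), each layer $k'$ contains a vector $(x',y')$ with $p+x'\in R(t)$, and its height is $k'/q+O(1)$. This height is positive for some $k'=O(1)$. Hence $y=O(1)$, and so $k=O(1)$. We distinguish three cases.

Suppose first that $\nu\cdot p<tb_+-4H'$. Apply (\ref{EQ:STAR}) to $p+L$ with $b=\nu\cdot p+2H'$. We get $x'\in L$ with $p+x'\in R(t)$ and $H'\le\nu\cdot x'\le3H'$. By (\ref{EQ:TILT}) we have $0<\eta\cdot x'<4\epsilon H'$, and so $y<4\epsilon H'$.

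Suppose next that $\nu\cdot(p+x)>tb_-+4H'$. In the same way, we get $x'\in L$ with $p+x-x'\in R(t)$ and $0<\eta\cdot x'<4\epsilon H'$. The lattice vector $(x-x',\,y-\eta\cdot x')$ has height less than $y$, so its height is not positive. Again $y<4\epsilon H'$.

In both cases, (\ref{EQ:TILT}) gives $|\nu\cdot x+k/(q\epsilon)|\le5H'$. In the remaining case, $p$ is near one supporting hyperplane and $p+x$ is near the other, so that $|\nu\cdot x+t(b_+-b_-)|\le8H'$.

Thus the steps in a given layer fall into two classes. Within a class, horizontal parts differ by vectors $x'\in L$ with $x'=O(t)$ and $\nu\cdot x'=O(t^{1-d})$. By (\ref{EQ:COUNT}), each class has $O(1)$ elements. Since only $O(1)$ layers occur, the lemma follows.
\end{proof}

\subsection{Moves}

As $\epsilon\to0$, alignment becomes more and more restrictive. We need to reach aligned lattices without leaving a compact set that is independent of $\epsilon$.

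A \emph{move} is a pair $(\xi,s)$ with $\xi\in\RR^d$ and \emph{duration} $s\ge1$. It takes $\Lambda$ to $a_su(\xi)\Lambda$, and its \emph{trace} is $\{a_{s'}u(\xi)\Lambda\mid0\le s'\le s\}$. Let $X_C$ be the set of lattices all of whose nonzero vectors are longer than $1/C$. This set is open and relatively compact in $X$. A move from $\Lambda$ is a \emph{$C$-move} if $|\xi|\le C$ and its trace lies in $X_C$. We write
\[
\Lambda\to_C\Lambda'
\]
if every neighborhood of $\Lambda'$ can be reached from $\Lambda$ by a finite chain of $C$-moves.

\begin{prop}\label{PROP:STEERING}
There is a lattice $\Lambda_*\in X$ with the following properties.
\begin{itemize}
\item[(a)] For some $\eta_*\in\RR^d$, the set $L_*=\{x\mid(x,\eta_*\cdot x)\in\Lambda_*\}$ is a lattice in $\RR^d$, and $|x|^{d-1}|\nu\cdot x|$ is bounded away from zero on $L_*\setminus\{0\}$.
\item[(b)] For every compact $\cK\subset X$ there is a constant $C$ such that $\Lambda\to_C\Lambda_*$ for all $\Lambda\in\cK$.
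\end{itemize}
\end{prop}

The proof is in Appendix~\ref{APP:STEERING}. We also need the following theorem of Kleinbock and Margulis; see \cite[Proposition 2.4.8]{KM1} or \cite[Theorem 1.1]{KM2}. If $f\in C_c^\infty(\RR^d)$ and $\psi\in C_c^\infty(X)$, then
\[
\int_{\RR^d}f(\xi)\,\psi\big(a_su(\xi)\Lambda\big)\,d\xi\longrightarrow\int_{\RR^d}f\int_X\psi\qquad(s\to\infty),
\]
uniformly for $\Lambda$ in compact sets, where $X$ carries its invariant probability measure. Taking bump functions for $f$ and $\psi$ gives the form that we will use.

\begin{thm}\label{THM:KM}\textbf{(Kleinbock--Margulis)}
Let $\cV\subseteq X$ be open and nonempty, and let $\cK\subset X$ be compact. There is a constant $c>0$ such that, for all sufficiently large $s$ and all $\Lambda\in\cK$, the set $\{\xi : |\xi|\le1,\ a_su(\xi)\Lambda\in\cV\}$ has Lebesgue measure at least $c$.
\end{thm}

\subsection{Proof of Theorem~\ref{THM:PARALLEL}}

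\begin{proof}
We use a Cantor set construction of the kind in \cite{KM1}, interrupted by rare excursions.

For $\rho\ge1$, consider the volume-preserving linear map that multiplies $\nu^\perp$ by $\rho^{-1}$ and $\nu$ by $\rho^{d-1}$. By Proposition~\ref{PROP:STEERING}(a), the nonzero vectors in the image of $L_*$ have length bounded below, uniformly in $\rho$. By Minkowski's second theorem, this image has $d$ independent vectors of bounded length. Hence there is a constant $A_0$ such that, for every $0<\epsilon<1$, the open set
\[
\cV_\epsilon=\{\Lambda\in X \mid u(\epsilon\nu-\eta_*)\Lambda\text{ is $(A_0,\epsilon)$-aligned}\}
\]
contains $\Lambda_*$. Let $\cK$ be a compact neighborhood of $\ZZ^{d+1}$ that contains the compact set of Lemma~\ref{LEM:EXCURSION} for $A_0$. Let $C\ge1+|\eta_*|$ be as in Proposition~\ref{PROP:STEERING}(b) for this $\cK$. We define two ways to travel from a lattice $\Lambda\in\cK$ back to $\cK$.

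\smallskip
\emph{Detours.} Let $k\ge1$ and $\epsilon=e^{-k}$. The $k$-th detour from $\Lambda$ is a chain of $C$-moves ending in $\cV_\epsilon$, followed by the move $(\epsilon\nu-\eta_*,\,k)$. We call this last move an \emph{excursion}. It ends in $\cK$ by Lemma~\ref{LEM:EXCURSION}. A chain that works for $\Lambda$ also works for all nearby lattices. By compactness, we can fix a $k$-th detour for each $\Lambda\in\cK$ so that its total duration is at most a number $S_k$ independent of $\Lambda$.

\smallskip
\emph{Free moves.} Fix a large number $T$. By Theorem~\ref{THM:KM}, the vectors $\xi$ with $|\xi|\le1$ and $a_Tu(\xi)\Lambda\in\cK$ form a set of measure at least $c$. Among them we can therefore choose
\[
J=\lfloor c'e^{d(d+1)T}\rfloor
\]
vectors at mutual distances at least $5Ce^{-(d+1)T}$, where $c'>0$ is independent of $T$ and $\Lambda$. For each $\Lambda\in\cK$ we fix and number such a choice. The corresponding moves $(\xi,T)$ are the free moves from $\Lambda$.

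\smallskip
Choose integers $n_1<n_2<\cdots$ with $S_1+\cdots+S_k\le n_k/k$. Given a sequence $\iota\in\{1,\ldots,J\}^{\mathbb{N}}$, start at $\ZZ^{d+1}$ and make the free moves numbered $\iota_1,\iota_2,\ldots$, inserting the $k$-th detour after the $n_k$-th free move. Let $(\xi_i,s_i)$, $i\ge0$, be the resulting list of all moves. Suppose that the $i$-th move starts from the lattice $\Lambda^{(i)}$ at time $\tau_i=s_0+\cdots+s_{i-1}$. Put
\[
\w=\w(\iota)=\sum_{i\ge0}e^{-(d+1)\tau_i}\xi_i.
\]
All moves have $|\xi_i|\le C$ and $s_i\ge1$. So for $\tau_i\le s\le\tau_{i+1}$,
\begin{equation}\label{EQ:SHADOW}
a_s\Lambda_\w=u(\zeta)\,a_{s-\tau_i}u(\xi_i)\Lambda^{(i)},\qquad\text{where}\quad|\zeta|=\Big|\sum_{j>i}e^{-(d+1)(\tau_j-s)}\xi_j\Big|\le2Ce^{-(d+1)(\tau_{i+1}-s)}.
\end{equation}

This has two consequences. First, during all moves other than excursions, $a_s\Lambda_\w$ stays in a single compact set $\cK'$, which may depend on $T$. Second, if the $i$-th move is the excursion with parameter $\epsilon$, then $|\zeta|\le2C\epsilon^{d+1}$ at $s=\tau_i$. So $a_{\tau_i}\Lambda_\w$ is $(A,\epsilon)$-aligned, with $A=A_0+2C$.

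A nonzero vector of $\Lambda_\w$ of height zero would shrink to zero under $a_s$. This is impossible, because the trajectory returns to $\cK'$ at arbitrarily late times. Hence $\w$ is independent. By Lemma~\ref{LEM:EXCURSION}, the trajectory is not relatively compact, so $\w$ is not badly approximable.

Next we bound $D(t)$. Fix $B\ge\max(1,t_0(A,R))$ so large that $G(\cdot,B)$ is bounded on $\cK'$, as in Lemma~\ref{LEM:COMPACT}. For $t\le B$, the number $D(t)\le|M(t)|$ is bounded. For $t\ge B$, write $t=Be^s$ with $\tau_i\le s\le\tau_{i+1}$. If the $i$-th move is not an excursion, then (\ref{EQ:STEPS}) gives $D(t)\le G(a_s\Lambda_\w,B)$, which is bounded. If it is the excursion with parameter $\epsilon$, then
\[
D(t)\le G\big(a_{\tau_i}\Lambda_\w,\,Be^{s-\tau_i}\big)\qquad\text{and}\qquad B\le Be^{s-\tau_i}\le B/\epsilon.
\]
By Lemma~\ref{LEM:ALIGNED}, this is bounded independently of $\epsilon$. So $\sup_tD(t)<\infty$.

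It remains to estimate the dimension. Suppose that $\iota$ and $\iota'$ first differ in the $n$-th place. Their moves agree until the $n$-th free move. By the choice of the $n_k$, this move starts at a time $\tau\le nT+o(n)$, uniformly in $\iota$. The separation of the free moves gives
\[
|\w(\iota)-\w(\iota')|\ge(5C-2C-2C)\,e^{-(d+1)(\tau+T)}\ge e^{-(d+1)nT-o(n)}.
\]
Let the distance between such $\iota$ and $\iota'$ be $J^{-n}$, so that the space of sequences has Hausdorff dimension $1$. The map $\w(\iota)\mapsto\iota$ is then well defined, and it is H\"older continuous with every exponent less than $\log J/((d+1)T)$. Hence the set of all $\w(\iota)$ has Hausdorff dimension at least $\log J/((d+1)T)$. This tends to $d$ as $T\to\infty$.
\end{proof}

\section{Ratios of Spacings and the Algebraic Case}\label{SEC:RATIOS}

If $\w$ is badly approximable, then Theorem 1.3 and Lemmas 2.2 and 2.3 of \cite{BHJRS} give
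\begin{equation}\label{EQ:BD}
D(t)=O(1)\qquad\text{and}\qquad t^{-d}\ll\Delta_j(t)\ll t^{-d}\quad\text{for all $j$ and $t$}.
\end{equation}
We will also use the following consequence of the irrationality of $\omega_1$. Given an open interval $I\subset(0,1)$, every ball in $\RR^d$ of sufficiently large radius contains an integer point $m$ with $\{m\cdot\w\}\in I$.

\begin{lem}\label{LEM:GENERATE}
For all large $t$, the spacings $\Delta_j(t)$ generate the group $\mathcal{M}=\ZZ+\ZZ\omega_1+\cdots+\ZZ\omega_d$.
\end{lem}

\begin{proof}
The spacings lie in $\mathcal{M}$, and the group that they generate contains every difference $y_j(t)-y_k(t)$. Let $\mathbf{e}_i$ be the $i$-th coordinate vector. For large $t$, there is an $m$ with $m,m+\mathbf{e}_i\in M(t)$ and $\{m\cdot\w\}<1-\{\omega_i\}$. There is another with $\{m\cdot\w\}>1-\{\omega_i\}$. These give the differences $\{\omega_i\}$ and $\{\omega_i\}-1$.
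\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:RATIOS}]
(a) If $\w$ is badly approximable, then $\mathcal{Q}$ is bounded by (\ref{EQ:BD}). Otherwise, apply Lemma~\ref{LEM:SUBLATTICE} to $\cS=\{\w\}$, and choose $t_n$ as in (\ref{EQ:TIMES}). Let $n$ be large. There is a point $m\in M(t_n)$ with $\{m\cdot\w\}\in(1/4,1/2)$ whose distance from the boundary of $R(t_n)$ exceeds $3C\mu_n$. By Lemma~\ref{LEM:SUBLATTICE}(a), $L_n$ has a nonzero vector of length at most $3C\mu_n$. So the cluster of $(m,\{m\cdot\w\})$ has at least two points.

The heights in this cluster differ by at most $\kappa_nt_n\diam R$, which tends to zero because $\kappa_nT_n\mu_n\le1$. So they all lie in $(0,3/4)$. Since some $y_k(t_n)$ lies in $(3/4,1)$, the last two points of the cluster and the point after them have heights $y_{j-2}(t_n)$, $y_{j-1}(t_n)$, and $y_j(t_n)$ for some $j$. By Lemma~\ref{LEM:CLUSTERS},
\[
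\frac{\delta_j(t_n)}{\delta_{j-1}(t_n)}\ge\frac{T_n\mu_n}{t_n\diam R}\longrightarrow\infty.
\]

(b) If $1,\omega_1,\ldots,\omega_d$ is a basis of a number field, then the ratios with $t>1$ form a finite set by \cite[Theorem B$'$(1)]{HR}. Only finitely many sets $M(t)$ occur for $t\le1$, so $\mathcal{Q}$ is finite.

Conversely, suppose that $\mathcal{Q}$ is finite. By (a), the estimates (\ref{EQ:BD}) hold, say with $D(t)\le N$. Join two of the values $\Delta_j(t)$ by an edge if they occur as neighboring spacings. The resulting graph is connected. So each $\Delta_j(t)/\Delta_1(t)$ is a product of at most $N$ elements of $\mathcal{Q}\cup\mathcal{Q}^{-1}$. There are thus only finitely many possibilities for the set $\{\Delta_j(t)/\Delta_1(t)\}_j$. Choose times $t_1<t_2<\cdots\to\infty$ at which this set is the same, and to which Lemma~\ref{LEM:GENERATE} applies. Then
\[
\Delta_j(t_n)=\varepsilon_n\Delta_j(t_1)\quad\text{for all }j,\qquad\text{where}\quad\varepsilon_n=\frac{\Delta_1(t_n)}{\Delta_1(t_1)}=O(t_n^{-d}).
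\]

It follows that $\varepsilon_n\mathcal{M}=\mathcal{M}$. In the basis $1,\omega_1,\ldots,\omega_d$, multiplication by $\varepsilon_n$ is therefore given by a matrix $U_n\in\mathrm{GL}_{d+1}(\ZZ)$. A spacing at time $t_n$ has coordinates $O(t_n)$ in this basis. Since $U_n$ maps a fixed generating set to such spacings, its entries are $O(t_n)$, and so are its eigenvalues.

The number $\varepsilon_n$ is an eigenvalue of $U_n$, so it is algebraic. The $\QQ$-span of $\mathcal{M}$ is a vector space over $\QQ(\varepsilon_n)$, say of dimension $k$. The characteristic polynomial of $U_n$ is then the $k$-th power of the minimal polynomial of $\varepsilon_n$. If $k\ge2$, then $\varepsilon_n$ is a multiple eigenvalue, and
\[
1=|\det U_n|\ll\varepsilon_n^2\,t_n^{d-1}\ll t_n^{-d-1}.
\]
This is false for large $n$. So $k=1$ for large $n$. Since $1\in\mathcal{M}$, the $\QQ$-span of $\mathcal{M}$ is the field $\QQ(\varepsilon_n)$.
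\end{proof}

\appendix
\section{Steering a Trajectory}\label{APP:STEERING}

Here we prove Proposition~\ref{PROP:STEERING}. Let $g\in\SL_d(\RR)$ act on $\RR^{d+1}$ by $g(x,y)=(gx,y)$. This action commutes with $a_s$. So the flow does not shrink errors in these directions, and the main task is to correct them. We do this by waiting near a compact orbit that comes from a number field.

We use two formal properties of the relation $\to_C$. First, it is transitive. Indeed, $X_C$ is open, so a chain of $C$-moves from $\Lambda'$ into an open set also works for every lattice near $\Lambda'$. Second, the identity $gu(\xi)g^{-1}=u((g^{-1})^{\mathsf T}\xi)$ shows that
\begin{equation}\label{EQ:EQUIV}
\Lambda\to_C\Lambda'\quad\Longrightarrow\quad g\Lambda\to_{C'}g\Lambda',\qquad C'=C\,\|g^{-1}\|_{\rm op}.
\end{equation}

Fix a totally real number field of degree $d+1$. Let $\Lambda_0\in X$ be the Minkowski embedding of its ring of integers, scaled to have covolume $1$.

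\begin{lem}\label{LEM:TORUS}
The orbit $\{a_s\Lambda_0\mid s\in\RR\}$ is relatively compact. There is a nonzero $\beta\in\mathfrak{sl}_d(\RR)$ such that every lattice $\exp(\theta\beta)\Lambda_0$, $\theta\in\RR$, is a limit point of $a_s\Lambda_0$ as $s\to+\infty$. In particular, there is a constant $C$ such that $\Lambda_0\to_C\exp(\theta\beta)\Lambda_0$ for all $\theta$.
\end{lem}

\begin{proof}
Let $\mathcal{A}$ be the group of positive diagonal matrices in $\SL_{d+1}(\RR)$. The squares of the units of the field form a subgroup $\mathcal{U}\subset\mathcal{A}$ that fixes $\Lambda_0$. By Dirichlet's unit theorem, $\mathcal{A}/\mathcal{U}$ is a compact torus. The closure $\mathbb{T}$ of the image of $\{a_s\}$ is a subtorus, and the image of every half-line $\{a_s\mid s\ge s_0\}$ is dense in $\mathbb{T}$.

Suppose that $\dim\mathbb{T}=1$. Then $a_s\in\mathcal{U}$ for some $s>0$. The characteristic polynomial of the corresponding unit has one root of multiplicity $d\ge2$ and one simple root. This is impossible, since it is a power of an irreducible polynomial. So $\dim\mathbb{T}\ge2$, and the Lie algebra of $\mathbb{T}$ contains a nonzero diagonal matrix with last entry $0$. We take $\beta$ to be its upper left $d\times d$ block.
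\end{proof}

\begin{lem}\label{LEM:APPROX}
Let $\cK\subset X$ be compact, and let $\cW\subset\SL_d(\RR)$ be open, nonempty, and relatively compact. There is a constant $C$ such that every $\Lambda\in\cK$ satisfies $\Lambda\to_Cg\Lambda_0$ for some $g\in\cW$.
\end{lem}

\begin{proof}
For $z\in\RR^d$ put $v(z)(x,y)=(x+yz,\,y)$, so that $a_sv(z)a_{-s}=v(e^{-(d+1)s}z)$. The map $(\xi,z,g,\sigma)\mapsto u(\xi)v(z)ga_\sigma$ is a local diffeomorphism into $\SL_{d+1}(\RR)$. Hence
\[
\cV=\{u(\xi)v(z)ga_\sigma\Lambda_0 : |\xi|<1,\ |z|<1,\ g\in\cW,\ |\sigma|<1\}
\]
is open in $X$. By Theorem~\ref{THM:KM}, every $\Lambda\in\cK$ is taken into $\cV$ by a move whose vector has length at most $1$ and whose duration does not depend on $\Lambda$. Suppose that this move ends at $u(\xi)v(z)ga_\sigma\Lambda_0$. A second move $(-\xi,s)$ then leads to
\[
v\big(e^{-(d+1)s}z\big)\,g\,a_{s+\sigma}\Lambda_0.
\]
By Lemma~\ref{LEM:TORUS} with $\theta=0$, these lattices accumulate at $g\Lambda_0$ as $s\to\infty$. The traces of both moves lie in a compact set that depends only on $\cK$ and $\cW$.
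\end{proof}

\begin{lem}\label{LEM:OPEN}
There are a nonempty, relatively compact open set $\cW_0\subset\SL_d(\RR)$ and a constant $C$ such that $\Lambda_0\to_Cg\Lambda_0$ for every $g\in\cW_0$.
\end{lem}

\begin{proof}
Let $k=d^2-1$. Since $\mathfrak{sl}_d(\RR)$ is simple, it is spanned by the conjugates of $\beta$. So there are $h_1,\ldots,h_k\in\SL_d(\RR)$ such that the elements $\Ad(h_1\cdots h_i)\beta$, $1\le i\le k$, form a basis. This is an open condition on the $h_i$. By Lemma~\ref{LEM:APPROX} with $\cK=\{\Lambda_0\}$, we may perturb them so that, in addition, $\Lambda_0\to_Ch_i\Lambda_0$ for all $i$ and some $C$.

Consider the map
\[
\Psi(\theta_1,\ldots,\theta_k)=h_1\exp(\theta_1\beta)\,h_2\exp(\theta_2\beta)\cdots h_k\exp(\theta_k\beta).
\]
Its $i$-th partial derivative at $0$ is $\big(\Ad(h_1\cdots h_i)\beta\big)h_1\cdots h_k$. By the inverse function theorem, $\Psi((-1,1)^k)$ contains a nonempty open set $\cW_0$. For $\theta\in(-1,1)^k$, the partial products in $\Psi(\theta)$ lie in a fixed compact set. So Lemma~\ref{LEM:TORUS} and (\ref{EQ:EQUIV}) give
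\[
\Lambda_0\to_Ch_1\Lambda_0\to_Ch_1\exp(\theta_1\beta)\Lambda_0\to_Ch_1\exp(\theta_1\beta)h_2\Lambda_0\to_C\cdots\to_C\Psi(\theta)\Lambda_0,
\]
with a larger $C$ that is independent of $\theta$. Transitivity finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:STEERING}]
Take a basis of $\Lambda_0$. The hyperplanes spanned by $d$ of its vectors have intersection $\{0\}$, so one of them does not contain the vertical axis. The horizontal parts of the points of $\Lambda_0$ in this hyperplane form a lattice $L_0\subset\RR^d$.

The Minkowski embedding of the ring of integers of a totally real field of degree $d$ is a lattice whose nonzero vectors satisfy $|x|^{d-1}|x_1|\ge|x_1\cdots x_d|\ge1$. Rotate it so that the first axis points along $\nu$, and scale it to have the covolume of $L_0$. Call the result $L_*$. Choose $g_*\in\SL_d(\RR)$ with $g_*L_0=L_*$. Then $\Lambda_*=g_*\Lambda_0$ satisfies (a).

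For (b), apply Lemma~\ref{LEM:APPROX} with $\cW=g_*\cW_0^{-1}$. Each $\Lambda\in\cK$ satisfies $\Lambda\to_Cg\Lambda_0$, where $g=g_*g_0^{-1}$ for some $g_0\in\cW_0$. Lemma~\ref{LEM:OPEN} and (\ref{EQ:EQUIV}) give $g\Lambda_0\to_Cgg_0\Lambda_0=\Lambda_*$, after enlarging $C$ independently of $\Lambda$. Hence $\Lambda\to_C\Lambda_*$.
\end{proof}

\end{document}
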